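\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\HH}{\mathbb H}
\newcommand{\alg}{\textup{alg}}
\newcommand{\CM}{\textup{CM}}
\newcommand{\QCL}{\textup{QCL}}
\newcommand{\GLp}{\textup{GL}_2(\mathbb Q)^+}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[CM points and partial $\delta$-characters]{CM points in cosets of kernels of partial $\delta$-characters}
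\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buium and Miller proved that, under a modular parameterization $X_1(N)\to E$ over a ramified $p$-adic ring, all but finitely many cosets of the kernel of their order one arithmetic PDE Manin map receive only finitely many quasi-canonical lifts from a certain open set. We show that at most one coset is exceptional, that of the cusps, and that every other coset receives a bounded number of CM points. This holds on the whole curve, for $\delta$-characters of any order, and for all CM points, ordinary or supersingular and arbitrarily ramified. The bound depends only on $N$ and on the number of terms in the Picard-Fuchs symbol. We also describe the CM points over the cuspidal coset. For the map of Buium and Miller we show that this coset is always exceptional, and we give explicit bounds for quasi-canonical lifts.
\end{abstract}

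\maketitle

\section{Introduction}

Let $p$ be an odd prime, $R$ the completion of $\Z_p^{\textup{ur}}$, and $R_\pi=R[\pi]$ a finite totally ramified extension as in \cite[Sec.~2.3]{BM21}. Given an elliptic curve $E$ over $R_\pi$ and several Frobenius automorphisms, Buium and Miller \cite{BM21} construct homomorphisms $\psi\colon E(R_\pi)\to R_\pi$, called partial $\delta$-characters. Their main Diophantine result \cite[Thm.~1 and Sec.~7.10]{BM21} concerns a surjective morphism $\Theta\colon X_1(N)\to E$ and a character of order $1$, such as the one they call $\psi_{1,2}$. It provides an open subset of $X_1(N)$ with non-empty reduction such that, for all but finitely many cosets $C$ of $\Ker\psi$, only finitely many $R_\pi$-rational quasi-canonical lifts in that subset map to $C$. The exceptional cosets are not identified, and the question of a uniform bound is raised but left open.

Put $K=R[1/p]$. Every $\psi$ extends to a homomorphism $\psi^{\alg}\colon E(K^{\alg})\to K^{\alg}$, so one can ask about all CM points at once. By the Manin-Drinfeld theorem the images of the cusps lie in a single coset $C_\infty$ of $\Ker\psi^{\alg}$, which we call the {\bf cuspidal coset}. We prove the following.

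\begin{maintheorem}\label{main}
For all $N$ and $d$ there is a constant $M(N,d)$ with the following property. Let $\Theta\colon X_1(N)\to E$ be a surjective morphism of $R_\pi$-schemes, and let $\psi$ be a partial $\delta$-character of $E$, of any order, whose Picard-Fuchs symbol has $d$ non-zero coefficients. Then for every coset $C\neq C_\infty$ of $\Ker\psi^{\alg}$ in $E(K^{\alg})$, at most $M(N,d)$ CM points of $X_1(N)(K^{\alg})$ map to $C$.
\end{maintheorem}

The constant is independent of $p$, $\pi$, the Frobenius automorphisms, $E$, $\Theta$, $C$ and the values of the coefficients. The exception is necessary: for $\psi=\psi_{1,2}$ every canonical lift maps to $C_\infty$; cf.\ Theorem \ref{explicit}.

\subsection{Background}
Arithmetic Manin maps were introduced by Buium \cite{Bu95}. Nekov\'a\v r and Schappacher \cite{NS99} showed that only finitely many Heegner points are torsion, and Rosen and Silverman \cite{RS07} proved linear independence results for them. Buium and Poonen proved that a subgroup of finite rank contains the images of only finitely many CM points \cite{BP09a}. Using $\delta$-characters they also obtained effective bounds for canonical lifts, valid for certain subgroups of $E(R)$ of infinite rank \cite{BP09b}. Pila and Tsimerman \cite{PT22} described all linear relations among the images of a given number of CM points, and deduced a bound for subgroups of finite rank that depends on the subgroup only through its rank. Fu and Zhao \cite{FZ24} extend their work to other Shimura varieties and algebraic groups.

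These results do not give Theorem \ref{main}. The points involved are ramified, and the algebraic points of $\Ker\psi^{\alg}$ can form a group of infinite rank, as they do for $\psi_{1,2}$. Moreover $\Ker\psi^{\alg}$ is defined by an equation whose coefficients need not be algebraic.

\subsection{Framework of this paper}
We do not use the $\delta$-modular forms of \cite{BM21}. Instead we view $\psi^{\alg}(P)$ as one linear form evaluated at the $p$-adic logarithm of the tuple of Frobenius conjugates of $P$. This tuple is a point of a product $A$ of $d$ elliptic curves, all defined over $\Qb$. Transcendence theory shows that the algebraic solutions of such a linear equation form a group of bounded rank modulo an abelian subvariety of $A$. Many CM points in one coset therefore force a linear relation, and the theorem of Pila and Tsimerman makes this relation hold identically on a special subvariety. Specializing to the cusps then identifies the coset.

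The transcendence statement is a $p$-adic case of Waldschmidt's algebraic subgroup theorem \cite{Wa83, Wa88}; cf.\ \cite{Em87} for tori. We claim no novelty for it, and include a proof of the exact form we need. The table compares the results; there $e=[R_\pi:R]$.

\medskip
\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|}\hline
reference & points & $\psi$ & cosets excluded & bound\\ \hline
\cite{BM21} & QCL over $R_\pi$, in an open set & order $1$ & finitely many & none given\\ \hline
Thm.~\ref{main} & all CM points & any & $C_\infty$ & $M(N,d)$\\ \hline
Thm.~\ref{explicit} & QCL over $R_\pi$ & $\psi_{1,2}$ & $C_\infty$ & $24e^3\deg\Theta$\\ \hline
\end{tabular}
\end{center}

\subsection{Terminology}
We assume $N\geq4$ is prime to $p$. Write $X=X_1(N)$, $Y=Y_1(N)$, and let $J$ be the Jacobian of $X$. We embed $X$ in $J$ by means of a $\Q$-rational cusp $o$. The {\bf Manin-Drinfeld theorem} \cite{Dr73} says that the difference of two cusps of a congruence modular curve is torsion in its Jacobian. Put $K_\pi=R_\pi[1/p]$. We let $\Qb$ be the algebraic closure of $\Q$ in $K^{\alg}\subset\Cp$, and we fix an embedding $\Qb\subset\mathbb C$. The {\bf rank} of an abelian group $\Gamma$ is $\dim_\Q\Gamma\otimes\Q$.

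Let $\CM\subset Y(\Qb)$ be the set of points whose elliptic curve has complex multiplication. For $Q\in\CM$ let $\Delta(Q)$ be the absolute value of the discriminant of the endomorphism ring. It is Galois invariant, and only finitely many $Q$ have bounded $\Delta(Q)$. Let $\QCL$ be the set of {\bf quasi-canonical lifts}, i.e., of ordinary points over $K^{\alg}$ whose Serre-Tate parameter is a root of unity. If this root of unity has order $p^m$ we say the point has {\bf depth} $m$. The points of depth $0$ are the canonical lifts. Every quasi-canonical lift is isogenous to a canonical lift, so $\QCL\subset\CM$. Numbered references to \cite{BM21} and \cite{PT22} are to the arXiv versions.

\subsection{Main results}
Fix Frobenius automorphisms $\phi_1,\ldots,\phi_n$ of $K^{\alg}$. For a word $\mu$ in $1,\ldots,n$ let $\phi_\mu$ be the corresponding product. Fix a basis $\omega$ for the $1$-forms on $E$, with $p$-adic logarithm $\log_\omega$. The Picard-Fuchs symbol of $\psi$ is a finite sum $\sum_{\mu\in I}\lambda_\mu\phi_\mu$ with $\lambda_\mu\in K_\pi^\times$; put $d=\#I$. By \cite[Rem.~3.8, Cor.~3.9, Cor.~5.14]{BM21},
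\begin{equation}\label{symbol}
\psi^{\alg}(P)=\frac1p\sum_{\mu\in I}\lambda_\mu\,\phi_\mu(\log_\omega P),\qquad P\in E(K^{\alg}).
\end{equation}
(The formula is given there on the formal group, which contains a non-zero multiple of every point.) For $Q\in X(K^{\alg})$ set
$$\Psi(Q)=\psi^{\alg}(\Theta(Q)-\Theta(o)),\qquad \mathbf s(Q)=(\phi_\mu Q)_{\mu\in I}\in X^I(K^{\alg}).$$
Thus $\Theta(Q)\in C_\infty$ if and only if $\Psi(Q)=0$.

Consider the $1$-form $\eta=\sum_{\mu\in I}\lambda_\mu\,\textup{pr}_\mu^*(\Theta^*\omega)^{\phi_\mu}$ on $X^I$. A strongly special subvariety of $Y^I$ is {\bf null} if $\eta$ restricts to zero on its smooth locus; cf.\ Definition \ref{special} for special subvarieties and their complexity. A CM point $Q$ is {\bf $D$-degenerate} if $\mathbf s(Q)$ lies on one of the finitely many null subvarieties of complexity $\leq D$. Two CM points $Q,Q'$ are {\bf $D$-separated} if, for all $\mu,\nu\in I$, there is no isogeny of degree $\leq D$ between the elliptic curves of $\phi_\mu Q$ and $\phi_\nu Q'$.

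\begin{theorem}\label{indep}
For all $N,d,r,k$ there are constants $D$ and $M$, depending on nothing else, such that the following hold for all $\Theta$ and $\psi$ as above.

1) If $Q\in\CM$ is $D$-degenerate then $\Psi(Q)=0$.

2) For every $\Qb$-subspace $W\subset K^{\alg}$ of dimension $\leq r$ there is a set $\Sigma$ of at most $M$ CM points with the following property. If $Q_1,\ldots,Q_k\in\CM\setminus\Sigma$ are pairwise $D$-separated and none is $D$-degenerate, then $\Psi(Q_1),\ldots,\Psi(Q_k)$ are $\Q$-linearly independent in $K^{\alg}/W$.
\end{theorem}

The case $k=1$ reads as follows.

\begin{corollary}\label{values}
There are $D$ and $M$, depending only on $N,d,r$, such that:

1) For every $\Qb$-subspace $W\subset K^{\alg}$ of dimension $\leq r$, at most $M$ CM points $Q$ satisfy $\Psi(Q)\in W\setminus\{0\}$.

2) The set $\CM\cap\Theta^{-1}(C_\infty)$ consists of the $D$-degenerate points and at most $M$ others.
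\end{corollary}

Theorem \ref{main} follows by taking $W=\Qb\cdot c$, where $c\neq0$ is the value of $\Psi$ on $\Theta^{-1}(C)$. Similarly, if $\Gamma\subset E(K^{\alg})$ has finite rank, the number of CM points that map to $(\Gamma+\Ker\psi^{\alg})\setminus C_\infty$ is bounded in terms of $N$, $d$ and $\rank\Gamma$. Taking $W=\Qb$ shows that $\Psi(Q)$ is zero or transcendental for all but boundedly many CM points $Q$.

These constants are not effective, because \cite{PT22} relies on Siegel's bound for class numbers. We do not know an effective bound in this generality. For the character and the points in \cite[Thm.~1]{BM21} a separate argument gives explicit bounds. It also shows that the cuspidal coset must be excluded, however small an open set with non-empty reduction one takes.

\begin{theorem}\label{explicit}
Let $n=2$ and $\psi=\psi_{1,2}$, and assume $\psi\neq0$ (otherwise there is only one coset). Let $C$ be a coset of $\Ker\psi^{\alg}$.

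1) If $Q\in X(K^{\alg})$ and $\phi_1Q=\phi_2Q$ then $\Theta(Q)\in C_\infty$. In particular all canonical lifts map to $C_\infty$.

2) If $C\neq C_\infty$ then at most $24e^3\deg\Theta$ points of $\QCL\cap X(R_\pi)$ map to $C$, where $e=[K_\pi:K]$.

3) Assume $\phi_1$ and $\phi_2$ agree on the $p$-th roots of unity. Then at most $8p(p+1)^2\deg\Theta$ points $Q\in\QCL$, of arbitrary depth, satisfy $\Theta(Q)\in C$ and $\phi_1Q\neq\phi_2Q$.
\end{theorem}

\subsection{Leitfaden}
Section 2 contains the transcendence argument. In Section 3 we adapt the theorem of Pila and Tsimerman to all parameterizations of level $N$ simultaneously, which we need because $\Theta$ has several conjugates. In Section 4 we prove Theorem \ref{indep} and then Theorem \ref{explicit}. The proof of the latter does not use Sections 2 and 3.

\section{$p$-adic logarithms}

\subsection{The zero estimate}
We use the following case of Philippon's theorem \cite[Th.~2.1]{Ph86}.

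\begin{theorem}\label{zero}
Let $G$ be a connected commutative algebraic group of dimension $g$ over $\Cp$, embedded as a locally closed subvariety of a projective space. There is a constant $c$ with the following property. Let $\Sigma\subset G(\Cp)$ be a finite set containing $0$. Suppose a form of degree $D\geq 1$ vanishes at all sums of $g$ elements of $\Sigma$, but not on all of $G$. Then there is a connected algebraic subgroup $G'\neq G$ with
$$\#\big((\Sigma+G')/G'\big)\leq cD^{\dim G/G'}.$$
\end{theorem}

\subsection{Algebraic points on a hyperplane}
Let $G$ be the product of an abelian variety and a power of $\mathbb G_a$ over $\Qb$. Every point of $G(\Qb)$ has non-zero multiples arbitrarily close to $0$. So the $p$-adic logarithm extends to a homomorphism $\log\colon G(\Qb)\to\Lie G\otimes\Cp$. It is functorial in $G$ and its kernel is the torsion subgroup. Every connected algebraic subgroup of $G$ is the product of an abelian subvariety and a linear subspace.

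\begin{lemma}\label{hyper}
Let $g=\dim G$. Let $L$ be a linear form on $\Lie G\otimes\Cp$ that does not vanish identically on the Lie algebra of any non-zero connected algebraic subgroup defined over $\Qb$. Then $\{P\in G(\Qb)\mid L(\log P)=0\}$ has rank at most $2g(g-1)$.
\end{lemma}

\begin{proof}
We use Schneider's method in several variables, with Laurent's interpolation determinants \cite{La91}, and argue by induction on $g$. The case $g\leq1$ is clear. Let $g\geq2$ and let $\Gamma$ be a finitely generated subgroup of the group in question. We may replace $\Gamma$ by a non-zero multiple. The letter $c$ denotes positive constants that depend on $G,L,\Gamma$ and the choices in the next paragraph, but not on the parameters $D,T$ below.

Embed the two factors of $G$ in projective spaces over $\Qb$, the second by its coordinates, and compose with the Segre map. Choose homogeneous coordinates $X_i$ in which the origin is $(1:0:\cdots:0)$, and put $x_i=X_i/X_0$. Choose a basis $v_1,\ldots,v_{g-1}$ of $\Ker L$ so small that $\exp(\sum z_jv_j)$ converges for $|z|\leq1$ and each $x_i(\exp(\sum z_jv_j))$ is a power series in $z$ with coefficients of absolute value $\leq1$. Passing to a multiple, we may assume that $\Gamma$ is free and that each of its elements has the form $\exp(\sum z_jv_j)$ with $|z|\leq1/p$. Fix a basis of $\Gamma$, and a number field $F$ containing the coordinates $x_i$ of all points of $\Gamma$. For an integer $T\geq1$ let $\Gamma(T)$ be the set of combinations of the basis with coefficients in $\{0,\ldots,T\}$. By N\'eron-Tate theory the logarithmic Weil height $h$ is at most $cT^2$ on $\Gamma(gT)$.

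Let $D\geq1$. Choose monomials $\mathfrak m_1,\ldots,\mathfrak m_\Lambda$ forming a basis of the forms of degree $D$ modulo those vanishing on $G$. Then $\Lambda\geq c^{-1}D^g$ and $\log\Lambda\leq cD$. Suppose that no non-zero linear combination of them vanishes on $\Gamma(gT)$. Then there are $P_1,\ldots,P_\Lambda\in\Gamma(gT)$ with
$$\mathfrak d:=\det\big((\mathfrak m_a/X_0^D)(P_b)\big)_{a,b}\in F^\times.$$
Estimating the determinant at each place gives $h(\mathfrak d)\leq\log\Lambda!+D\sum_bh(P_b)$. By the product formula,
$$-\log|\mathfrak d|\leq[F:\Q]\,h(\mathfrak d)\leq c\Lambda DT^2.$$
Now expand the functions $\mathfrak m_a/X_0^D$ as power series in $z$ and apply the Cauchy-Binet formula. This writes $\mathfrak d$ as a convergent sum over the sets of $\Lambda$ distinct monomials in $z_1,\ldots,z_{g-1}$. Each term has absolute value at most $p^{-t}$, where $t$ is the sum of the degrees of these monomials. There are at most $j^{g-1}$ monomials of degree less than an integer $j$, so $t\geq c^{-1}\Lambda^{1+1/(g-1)}$. Comparing the two estimates gives $\Lambda^{1/(g-1)}\leq cDT^2$, hence $D\leq cT^{2(g-1)}$.

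So for every $T$ there is a form of degree at most $cT^{2(g-1)}$ that vanishes on $\Gamma(gT)$ but not on $G$. Theorem \ref{zero} gives a connected subgroup $G'\neq G$, of dimension $g'$ say, with
$$\#\big((\Gamma(T)+G')/G'\big)\leq cT^{2(g-1)(g-g')}.$$
The abelian part of $G'$ is defined over $\Qb$. Replacing its linear part by the span of its $\Qb$-points does not change the left hand side and does not increase $g'$. So we may assume $G'$ is defined over $\Qb$. The left hand side is at least $T^{\rho}$, where $\rho=\rank(\Gamma/(\Gamma\cap G'))$. Taking $T$ large we get $\rho\leq2(g-1)(g-g')$. The induction hypothesis applies to $G'$, so
$$\rank\Gamma\leq2(g-1)(g-g')+2g'(g'-1)\leq2g(g-1).\qedhere$$
\end{proof}

\begin{proposition}\label{rank}
Let $A$ be an abelian variety of dimension $d$ over $\Qb$, let $L$ be a linear form on $\Lie A\otimes\Cp$, and let $B$ be the largest abelian subvariety with $L(\Lie B)=0$. Let $W\subset\Cp$ be a $\Qb$-subspace of dimension $\leq r$. Then the image in $A/B$ of
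$$\{P\in A(\Qb)\mid L(\log P)\in W\}$$
has rank at most $2(d+r)^2$.
\end{proposition}

\begin{proof}
Since $L$ descends to $A/B$ we may assume $B=0$. We may also assume that $W$ has a basis $w_1,\ldots,w_r$. Apply Lemma \ref{hyper} to $A\times\mathbb G_a^r$ and the form $(z,\beta)\mapsto L(z)-\sum\beta_jw_j$. Its hypothesis holds because $B=0$ and the $w_j$ are $\Qb$-linearly independent. The group in the lemma projects onto the group in the proposition.
\end{proof}

\section{Relations among CM points}

\subsection{Special subvarieties}
Let $\HH$ be the upper half plane. For $\gamma\in\GLp$ let $\deg\gamma$ be the determinant of a primitive integral matrix proportional to $\gamma$. This degree is submultiplicative. It is unchanged by inversion and by multiplication by $\textup{SL}_2(\Z)$ on either side.

\begin{definition}\label{special}
Let $\{1,\ldots,s\}=I_0\sqcup I_1\sqcup\cdots\sqcup I_m$. A {\bf special set} in $\HH^s$ is obtained by fixing an imaginary quadratic value of $z_i$ for each $i\in I_0$, and putting $z_i=\gamma_iw_a$ for $i\in I_a$, $a\geq1$. Here the $\gamma_i\in\GLp$ are fixed and $w_1,\ldots,w_m$ range over $\HH$. Its image in the $s$-th power of a modular curve is a {\bf special subvariety}, with {\bf blocks} $I_1,\ldots,I_m$. It is {\bf strongly special} if $I_0=\emptyset$. It has {\bf complexity} $\leq D$ if $\deg(\gamma_i\gamma_j^{-1})\leq D$ whenever $i,j$ lie in one block.
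\end{definition}

Special subvarieties are irreducible and defined over $\Qb$. There are finitely many strongly special ones of complexity $\leq D$ in $Y^s$. At every point of such a subvariety, two coordinates in one block are related by an isogeny of degree $\leq D$.

A {\bf torsion coset} is the translate of an abelian subvariety by a torsion point. The following is \cite[Thm.~1.1]{PT22} for the graph of a morphism.

\begin{theorem}[Pila-Tsimerman]\label{PT}
Let $f\colon Y'\to E'$ be a non-constant morphism from a modular curve to an elliptic curve over $\mathbb C$, and let $s\geq1$. Call a special subvariety $S\subset Y'^s$ exemplary if no strictly larger special subvariety is mapped by $f^s$ into the smallest torsion coset containing $f^s(S)$. Then there are only finitely many exemplary $S$.
\end{theorem}

Let $y\in Y'^s$ have CM coordinates. Choose $S\ni y$ maximal among the special subvarieties mapped into the smallest torsion coset containing $f^s(y)$. Then $S$ is exemplary, and
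\begin{equation}\label{PTuse}
\text{every sum $\textstyle\sum m_if(y_i)$, $m_i\in\Z$, that is torsion at $y$ is constant on $S$.}
\end{equation}

\subsection{Hecke translates}
Theorem \ref{PT} concerns one morphism $f$. The next lemma shows that one morphism of higher level accounts for all those of level $N$. We view maps defined on modular curves as maps defined on $\HH$.

\begin{lemma}\label{cyclic}
Let $E'$ be an elliptic quotient of $J_{\mathbb C}$. There are a multiple $N'$ of $N$, a non-constant morphism $f\colon X_1(N')\to E'$ and a finite set $\mathcal T\subset\GLp$ with the following property. For every $u\in\Hom(J_{\mathbb C},E')$ there are integers $m\neq0$ and $m_\gamma$ such that
$$m\,u(z)=\sum_{\gamma\in\mathcal T}m_\gamma f(\gamma z),\qquad z\in\HH.$$
\end{lemma}

\begin{proof}
Write $E'=\mathbb C/\Omega$. Let $\mathcal M$ be the $\Q$-space of $1$-forms on $\HH$ that come from holomorphic forms on complete congruence modular curves and have all their periods in $\Q\Omega$. The group $\GLp$ acts on $\mathcal M$ by pull-back, and it preserves the Petersson product normalized by the covolume. For a congruence subgroup $\Gamma$ with Jacobian $J_\Gamma$, differentiation identifies $\Hom(J_\Gamma,E')\otimes\Q$ with $\mathcal M^\Gamma$. In particular $\mathcal M^\Gamma$ has finite dimension.

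\smallskip
{\it Claim. If $\eta_1,\eta_2\in\mathcal M^\Gamma$ with $\Gamma=\Gamma_1(N_1)$, then for some $l$ there is a form in $\mathcal M^{\Gamma_1(lN_1)}$ generating a $\Q[\GLp]$-submodule that contains $\eta_1$ and $\eta_2$.}
\smallskip

Take $l\geq1$ at least twice the genus of $X_1(N_1)$. Let $\eta_1'$ be the pull-back of $\eta_1$ by $z\mapsto lz$, and let $\mathcal N$ be the submodule generated by $\eta_1'+\eta_2$. On forms of period $1$ let $\Pi_l$ be the average over the translations by $j/l$, $0\leq j<l$. Let $\Pi_\Gamma\colon\mathcal M\to\mathcal M^\Gamma$ be the average over the (finite) $\Gamma$-orbit. Both are orthogonal projections and both preserve $\mathcal N$. Consider the operator $U=\Pi_\Gamma(1-\Pi_l)$ on $\mathcal M^\Gamma$. We have
$$\langle U\zeta,\zeta\rangle=\|(1-\Pi_l)\zeta\|^2,\qquad\zeta\in\mathcal M^\Gamma.$$
If $U\zeta=0$ then the $q$-expansion of $\zeta$ involves only powers of $q^l$. So $\zeta$ vanishes to order at least $l-1$ at the cusp $i\infty$, and $\zeta=0$ by the choice of $l$. Thus $U$ is injective, hence bijective on the finite dimensional space $\mathcal N\cap\mathcal M^\Gamma$. Since $\Pi_l\eta_1'=\eta_1'$ we have
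$$U\eta_2=\Pi_\Gamma(1-\Pi_l)(\eta_1'+\eta_2)\in\mathcal N\cap\mathcal M^\Gamma.$$
Therefore $\eta_2\in\mathcal N$. Then $\eta_1'$ and $\eta_1$ lie in $\mathcal N$ as well, which proves the claim.

Applying the claim repeatedly to a basis of $\mathcal M^{\Gamma_1(N)}$, we get one form, on some $X_1(N')$, generating a submodule that contains $\mathcal M^{\Gamma_1(N)}$. A non-zero multiple of it is the differential of a morphism $f\colon X_1(N')\to E'$ sending a cusp to $0$. Since $\mathcal M^{\Gamma_1(N)}$ has finite dimension, one finite set $\mathcal T$ gives the required identities up to additive constants. Letting $z\to i\infty$ and using the Manin-Drinfeld theorem, we see that these constants are torsion. They disappear after a further multiplication.
\end{proof}

\subsection{Several parameterizations}

\begin{proposition}\label{relations}
For every $s\geq1$ there is $D=D(N,s)$ with the following property. Let $A'$ be an abelian variety over $\Qb$ isogenous to a product of elliptic curves. Let $u_1,\ldots,u_s\in\Hom(J_{\Qb},A')$ and define $u\colon Y^s\to A'$ by $u(y)=\sum u_i(y_i)$. Suppose $\mathbf Q=(Q_i)\in\CM^s$, all $\Delta(Q_i)>D$, and $u(\mathbf Q)$ is torsion. Then $\mathbf Q$ lies on a strongly special subvariety of complexity $\leq D$ on which $u$ is constant.
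\end{proposition}

\begin{proof}
In this proof ``bounded'' means bounded in terms of $N$ and $s$. Let $E_1,\ldots,E_t$ represent the isogeny classes of elliptic quotients of $J_{\Qb}$, and choose $N_a,f_a,\mathcal T_a$ for $E_a$ as in Lemma \ref{cyclic}. Composing $u$ with an isogeny, we may assume that $A'$ is a product of elliptic curves and that each non-zero component of $u$ takes values in one of the $E_a$.

Lift $\mathbf Q$ to $\tau\in\HH^s$. For each $a$ consider the map
$$\iota_a\colon\HH^s\to\HH^{\mathcal T_a\times\{1,\ldots,s\}},\qquad z\mapsto(\gamma z_i)_{\gamma,i}.$$
The image of $\iota_a(\tau)$ in the corresponding power of $Y_1(N_a)$ lies on a subvariety $S_a$ that is exemplary for $f_a$ and satisfies (\ref{PTuse}). By Theorem \ref{PT}, $S_a$ belongs to a finite list depending only on $N$ and $s$. Let $\tilde S_a$ be a special set through $\iota_a(\tau)$ with image $S_a$, and put
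$$\tilde S=\bigcap_a\iota_a^{-1}(\tilde S_a).$$
By Lemma \ref{cyclic} and (\ref{PTuse}), a non-zero multiple of $u$ is constant on $\tilde S$.

If some $S_a$ had a constant coordinate, then some $Q_i$ would be related by an isogeny of bounded degree to one of finitely many CM curves. Then $\Delta(Q_i)$ would be bounded, which we exclude by taking $D$ large. So $\tilde S$ is defined by equations $z_i=\gamma z_j$ with $\deg\gamma$ bounded. Join $i$ to $j$ by an edge for each equation, and choose a spanning forest of the resulting graph. The equations of the forest define a strongly special set of bounded complexity containing $\tau$. On this set each remaining equation takes the form $z_i=\gamma z_i$ with $\deg\gamma$ bounded.

A non-scalar $\gamma$ fixing $\tau_i$ gives an endomorphism of degree $\deg\gamma$, not in $\Z$, of the elliptic curve of $Q_i$. This forces $\Delta(Q_i)\leq4\deg\gamma$. So for $D$ large the remaining equations hold identically, and $\tilde S$ is a strongly special set of complexity $\leq D$. It is connected, so $u$ itself is constant on it.
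\end{proof}

\section{Application to modular parameterizations}

\subsection{General case}
Translating $\Theta$ changes neither $\Psi$ nor $\eta$, so from now on we assume $\Theta(o)=0$. Then $E_{K^{\alg}}$ is the quotient of $J_{K^{\alg}}$ by an algebraic subgroup, and every such subgroup is defined over $\Qb$. Hence $E$ and $\Theta$ have a model over $\Qb$. The automorphisms $\phi_\mu$ preserve $\Qb$, and $X$ and $o$ are defined over $\Q$. So we may form, over $\Qb$,
$$A=\prod_{\mu\in I}E^{\phi_\mu},\qquad H=\prod_{\mu\in I}\Theta^{\phi_\mu}\colon X^I\to A.$$
Let $L=\frac1p\sum\lambda_\mu\,\textup{pr}_\mu^*\omega^{\phi_\mu}$. This is an invariant $1$-form on $A_{K^{\alg}}$, which we also view as a linear form on $\Lie A\otimes\Cp$. We have $H^*L=\eta/p$. Since $\phi_\mu$ is continuous, $\phi_\mu(\log_\omega P)=\log_{\omega^{\phi_\mu}}(\phi_\mu P)$. So (\ref{symbol}) gives
\begin{equation}\label{linear}
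\Psi(Q)=L\big(\log H(\mathbf s(Q))\big),\qquad Q\in X(\Qb).
\end{equation}
Let $B\subset A$ be the largest abelian subvariety with $L(\Lie B)=0$, and let $\overline H\colon X^I\to A/B$ be the map induced by $H$. The variety $A/B$ is isogenous to a product of elliptic curves, and $\overline H(y)=\sum_\mu u_\mu(y_\mu)$ for some $u_\mu\in\Hom(J_{\Qb},A/B)$.

\begin{lemma}\label{null}
A strongly special subvariety $S\subset Y^I$ is null if and only if $\overline H$ is constant on $S$. In that case $\Psi(Q)=0$ for every $Q\in\CM$ with $\mathbf s(Q)\in S$.
\end{lemma}

\begin{proof}
The form $L$ is a pull-back from $A/B$, so $S$ is null if $\overline H$ is constant on it. Conversely assume $S$ is null, and let $B_S$ be the abelian subvariety generated by $H(S)-H(S)$. For large $j$ the map
$$(S\times S)^j\to B_S,\qquad(y_i,y_i')_i\mapsto\sum_i\big(H(y_i)-H(y_i')\big)$$
is dominant, hence generically smooth. It pulls $L$ back to zero, so $L$ vanishes on $B_S$. Thus $B_S\subset B$ and $\overline H$ is constant on $S$.

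Letting all the parameters $w_a$ tend to $i\infty$, we see that the closure of $S$ in $X^I$ contains a point whose coordinates are all cusps. By the Manin-Drinfeld theorem the constant value of $\overline H$ is torsion. Now (\ref{linear}) gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
Part 1 holds for every $D$, by Lemma \ref{null}. For Part 2 we may assume $d\geq1$. Put
$$\rho=2(d+r)^2,\qquad s=dk(\rho+1),$$
and let $D=D(N,s)$ be as in Proposition \ref{relations}. Let $\Sigma_0$ be the set of CM points with $\Delta\leq D$. Call $(Q_1,\ldots,Q_k)$ {\it bad} if its entries lie in $\CM\setminus\Sigma_0$, are pairwise $D$-separated, are not $D$-degenerate, and satisfy $\sum m_j\Psi(Q_j)\in W$ for some integers $m_j$, not all zero.

\smallskip
{\it Claim. There do not exist $\rho+1$ bad tuples whose $k(\rho+1)$ entries are pairwise $D$-separated.}
\smallskip

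Suppose $(Q_{i1},\ldots,Q_{ik})$, $0\leq i\leq\rho$, are such tuples, with coefficients $m_{ij}$. By (\ref{linear}) the points $P_i=\sum_jm_{ij}H(\mathbf s(Q_{ij}))$ satisfy $L(\log P_i)\in W$. By Proposition \ref{rank} their images in $A/B$ are linearly dependent. So there are integers $c_i$, not all zero, such that the map
$$u\colon(Y^I)^{k(\rho+1)}\to A/B,\qquad(y_{ij})\mapsto\sum_{i,j}c_im_{ij}\,\overline H(y_{ij})$$
vanishes at $(\mathbf s(Q_{ij}))_{i,j}$. All $s$ coordinates of this point have $\Delta>D$. By Proposition \ref{relations} it lies on a strongly special $S$ of complexity $\leq D$ on which $u$ is constant.

As the $Q_{ij}$ are pairwise $D$-separated, no block of $S$ involves two different pairs $(i,j)$. Hence $S=\prod S_{ij}$, where $S_{ij}\subset Y^I$ is strongly special of complexity $\leq D$ and contains $\mathbf s(Q_{ij})$. Choose $(i,j)$ with $c_im_{ij}\neq0$ and vary only $y_{ij}$. We see that $c_im_{ij}\overline H$, and hence $\overline H$, is constant on $S_{ij}$. By Lemma \ref{null}, $Q_{ij}$ is $D$-degenerate. This contradiction proves the claim.

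Choose a maximal, possibly empty, family of bad tuples all of whose entries are pairwise $D$-separated. It has at most $\rho$ members. Let $\Sigma$ consist of $\Sigma_0$ and all CM points that fail to be $D$-separated from some entry. By maximality every bad tuple meets $\Sigma$, so $\Sigma$ has the required property. Finally, there is a bound $b=b(N,D)$ for the number of points of $Y$ whose elliptic curve admits an isogeny of degree $\leq D$ to a given curve. Each $\phi_\mu$ is injective on $\CM$, so
$$\#\Sigma\leq\#\Sigma_0+\rho k d^2b.$$
The right hand side depends only on $N,d,r,k$.
\end{proof}

This also completes the proofs of Corollary \ref{values} and Theorem \ref{main}.

\subsection{The case $\psi=\psi_{1,2}$}
Assume now that $n=2$ and $\psi=\psi_{1,2}\neq0$. Recall from \cite[Sec.~5]{BM21} that $\psi_{1,2}$ has symbol $\tilde f_2\phi_1-\tilde f_1\phi_2+f_{1,2}$. Here $\tilde f_i$ is a power of $p$ times the arithmetic Kodaira-Spencer class $f_i$, and $\psi_{1,2}=0$ if and only if $f_1=f_2=0$. We use two further facts.

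1) The module of $\delta$-characters of order $\leq1$ has rank $1$ if $(f_1,f_2)\neq(0,0)$, and rank $2$ otherwise \cite[Cor.~5.14]{BM21}.

2) If the curve and its $1$-form come from $R$, then $f_1=f_2$ and $f_{1,2}=0$ \cite[Prop.~5.26, Rem.~5.6, Rem.~5.21]{BM21}.

Put $\sigma=\phi_2^{-1}\phi_1\in\Gal(K^{\alg}/K)$.

\begin{lemma}\label{descent}
There are an elliptic curve $E'$ over $R$ with a basis $\omega'$ for its $1$-forms, a surjective morphism $\Theta'\colon X_R\to E'$ with $\Theta'(o)=0$ and $\deg\Theta'\leq\deg\Theta$, and $c\in K_\pi^\times$, such that $\ell:=\log_{\omega'}\circ\,\Theta'$ satisfies
$$\Psi(Q)=c\,\phi_2\big(\ell(\sigma Q)-\ell(Q)\big),\qquad Q\in X(K^{\alg}).$$
\end{lemma}

\begin{proof}
The Jacobian $J$ has good reduction and $K$ has algebraically closed residue field. So $\Gal(K^{\alg}/K)$ acts trivially on the prime-to-$p$ torsion of $J$. This torsion is dense in every abelian subvariety, so all abelian subvarieties of $J_{K^{\alg}}$ are defined over $K$. Let $E'$ be the quotient of $J_K$ by the identity component of the kernel of $J\to E$. It has good reduction. By the N\'eron mapping property $\Theta=g\circ\Theta'$, with $\Theta'$ defined over $R$ and $g\colon E'_{R_\pi}\to E$ an isogeny.

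Pull-back by an isogeny multiplies symbols on the right by a non-zero scalar, so it is injective on $\delta$-characters. Using $g$ and its dual, we see that the modules of characters of order $\leq1$ of $E$ and $E'_{R_\pi}$ have the same rank. By fact 1 this rank is $1$, and the classes $f_1,f_2$ of $E'_{R_\pi}$ are not both zero. By fact 2 every character of order $\leq1$ of $E'_{R_\pi}$ then has symbol proportional to $\phi_1-\phi_2$. Applying (\ref{symbol}) to the pull-back of $\psi$ gives $\Psi=c(\phi_1-\phi_2)\circ\ell$ with $c\neq0$. Finally, $\ell$ commutes with $\sigma$.
\end{proof}

For $m\geq1$ let $Z$ be the complete modular curve that classifies a point of $Y$ together with a cyclic subgroup of order $p^m$. Let $\alpha,\beta\colon Z\to X$ be the maps that forget the subgroup and divide by it, respectively. They are defined over $\Q$ and have degree $\kappa=p^{m-1}(p+1)$. Let $Z_m$ be the normalization of the fiber product of $\beta$ with itself. The two projections followed by $\alpha$ give finite maps $a,b\colon Z_m\to X$ of degree $\kappa^2$. Put
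$$\xi=\Theta'\circ b-\Theta'\circ a\colon Z_m\to E'.$$

\begin{lemma}\label{count}
1) The degrees of $\xi$ on the components of $Z_m$ add up to at most $4\kappa^2\deg\Theta$.

2) If $\xi$ is constant on a component, its value there is torsion.

3) If $m=1$ then $\xi$ is constant only on the diagonal component.
\end{lemma}

\begin{proof}
Morphisms from a complete curve to an elliptic curve satisfy $\deg(f-f')\leq2\deg f+2\deg f'$, by the parallelogram law. This gives Part 1. Every component contains a point that $a$ and $b$ both send to cusps, which gives Part 2.

For Part 3, note that $Z_1$ classifies a point of $Y$ with two subgroups of order $p$, namely the kernels of the dual isogenies. The group $\Gamma_1(N)$ acts doubly transitively on $\mathbb P^1(\mathbb F_p)$. So there is one component besides the diagonal, and on it $(a,b)$ is parameterized by $z\mapsto(z,z+1/p)$. Suppose $\xi$ is constant there. Then the non-zero cusp form attached to $\Theta'$ is fixed by $\Gamma_1(N)$ and by $z\mapsto z+1/p$. Its stabilizer in $\textup{SL}_2(\mathbb R)$ is a proper closed subgroup containing a lattice. Hence it is discrete and contains $\Gamma_1(N)$ with finite index. All its elements then have algebraic integers as traces. But it contains
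$$\begin{pmatrix}1&1/p\\0&1\end{pmatrix}\begin{pmatrix}1&0\\N&1\end{pmatrix},$$
which has trace $2+N/p$. This is a contradiction.
\end{proof}

We need three standard facts; for the first two cf.\ \cite{Ka81}. First, Serre-Tate coordinates are defined over $R$. So $\Gal(K^{\alg}/K)$ acts on $\QCL$ through its action on the parameters, which are roots of unity. Second, dividing a quasi-canonical lift by the connected part of its $p^m$-torsion lowers its depth $j$ to $\max(j-m,0)$. Third, let the formal group $\widehat{E'}$ have height $h\in\{1,2\}$, and normalize the valuation by $v(p)=1$. Since $R$ is unramified, the Newton polygon of $[p]$ shows that a point of $\widehat{E'}$ of exact order $p^j$, $j\geq1$, has valuation
\begin{equation}\label{val}
\frac1{p^{h(j-1)}(p^h-1)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{explicit}]
Part 1 follows from Lemma \ref{descent}, since canonical lifts lie in $X(R)$ and $\sigma$ fixes $R$.

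For Part 2 let $p^m$ be the number of $p$-power roots of unity in $K_\pi$. If $m=0$ then all points of $\QCL\cap X(R_\pi)$ are canonical lifts, and none maps to $C$. Otherwise $p^{m-1}(p-1)\leq e$, so $\kappa\leq2e$. Let $Q\in\QCL\cap X(R_\pi)$ map to $C$, and let $z\in Z$ be $Q$ with the connected part of its $p^m$-torsion. Then $\beta(z)$ is a canonical lift, so $\beta(\sigma z)=\beta(z)$. Hence there is a point of $Z_m$ at which $a=Q$ and $b=\sigma Q$. There $\xi$ has the value
$$\xi_Q=\Theta'(\sigma Q)-\Theta'(Q).$$
Since $\sigma Q\equiv Q$ mod $\pi$, we have $\xi_Q\in\widehat{E'}(\pi R_\pi)$. By Lemma \ref{descent} the logarithm of $\xi_Q$ is non-zero and depends only on $C$.

If the largest order of a torsion point of $\widehat{E'}(\pi R_\pi)$ is $p^j>1$, then (\ref{val}) gives $p^{h(j-1)}(p^h-1)\leq e$. So in all cases this group has at most $\frac32e$ torsion points. Thus $\xi_Q$ takes at most $\frac32e$ values, none of them torsion. By Lemma \ref{count} each value arises from at most $4\kappa^2\deg\Theta\leq16e^2\deg\Theta$ points $Q$. This proves Part 2.

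For Part 3 let $\chi\in1+p\Z_p$ be the value of the cyclotomic character at $\sigma$. If $\chi=1$ then $\sigma$ fixes $\QCL$ pointwise and there is nothing to count. Otherwise let $t=v(\chi-1)\geq1$. The points of $\QCL$ moved by $\sigma$ are those of depth $>t$. For $j>t$ put $\sigma_j=\sigma^{p^{j-1-t}}$. This automorphism fixes the roots of unity of order less than $p^j$ and dividing $p^j$. It multiplies each root of unity of order $p^j$ by a primitive $p$-th root of unity.

Let $Q\in\QCL$ have depth $j>t$. Its quotient by the connected part of the $p$-torsion has depth $j-1$, so it is fixed by $\sigma_j$, while $Q$ is not. Hence there is a point on the non-diagonal component of $Z_1$ at which $a=Q$ and $b=\sigma_jQ$. There $\xi$ has the value
$$\xi_Q=\Theta'(\sigma_jQ)-\Theta'(Q).$$
The parameters of $Q$ and $\sigma_jQ$ differ by an element of valuation $1/(p-1)$. So $\xi_Q$ lies in the subgroup of $\widehat{E'}$ where the valuation is at least $1/(p-1)$. By (\ref{val}) this subgroup has at most $p$ torsion points. By Lemma \ref{count}, at most $4p(p+1)^2\deg\Theta$ points $Q$ of depth $>t$, all depths taken together, have a given value of $\log_{\omega'}\xi_Q$.

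Among the points of depth $>t$ that map to $C$, if there are any, choose $Q_0$ of least depth $j_0$. Let $Q$ be any such point, of depth $j$. By Lemma \ref{descent}, $\ell(Q)-\ell(Q_0)$ is fixed by $\sigma$, hence by $\sigma_j$. Therefore
$$\log_{\omega'}\xi_Q=\ell(\sigma_jQ)-\ell(Q)=\ell(\sigma_jQ_0)-\ell(Q_0).$$
The right hand side is $\log_{\omega'}\xi_{Q_0}$ if $j=j_0$, and $0$ if $j>j_0$. Only two values occur, so there are at most $8p(p+1)^2\deg\Theta$ such points.
\end{proof}

\end{document}
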